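\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\numero}[1]{\addtocounter{section}{1}
\begin{center}{\bf \thesection .\ #1}\end{center}\setcounter{lemma}{0}}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\nopagebreak\end{center}}
\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\qq}{{\bf Q}}
\newcommand{\cc}{{\bf C}}
\newcommand{\pp}{{\bf P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ax}{\mathfrak{a}_{\xi}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\cl}{\operatorname{cl}}
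\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Pro-representability of formal Chow groups and applications to the deformation of cycles}

Let $X$ be a smooth projective geometrically connected variety over a field $k$ of characteristic zero. Let $\Kk_n$ be the Zariski sheaf of Milnor $K$-groups, so that $H^n(X,\Kk_n)=CH^n(X)$ \cite{Kerz}. If $(A,\mm_A)$ is an artinian local $k$-algebra with residue field $k$, put
$$
\Phi^{i,n}(A):=\ker\big(H^i(X_A,\Kk_n)\rightarrow H^i(X,\Kk_n)\big).
$$
For $i=n$ this is the formal completion of the Chow group. We decide, for all $i\geq 0$ and $n\geq 1$, when $\Phi^{i,n}$ is pro-representable. We also find the formal group which replaces the formal Chow group when it is not. Call a morphism of artinian local algebras $A\rightarrow A'$ a {\em covering} if it has an $A$-linear retraction. The results are the following.

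\medskip\noindent
1.\, The functor $\Phi^{i,n}$ is pro-representable if and only if
\begin{equation}
H^b(X,\Omega^a_{X/k})=0\quad\mbox{for}\quad 0\leq a\leq n-2,\quad i\leq b\leq i+n-1-a.\tag{$\ast$}
\end{equation}
In this case $\Phi^{i,n}(A)=\mm_A\otimes_k H^i(X,\Omega^{n-1}_{X/k})$ (Theorem \ref{criterion}).

\noindent
2.\, For $i\geq n-2$, with no condition on Hodge numbers, there is an Abel--Jacobi map
$$
\Phi^{i,n}(A)\rightarrow J^{i,n}(A):=\mm_A\otimes_k H^{i+n-1}_{DR}(X/k)/F^n
$$
through which every morphism to a pro-representable functor factors uniquely. It identifies $J^{i,n}$ with the sheaf associated to $\Phi^{i,n}$ for the above coverings (Theorem \ref{AJ}). For $i=n$ this recovers the formal group of the whole intermediate Jacobian of Griffiths.

\noindent
3.\, Both statements extend to a smooth projective deformation $\Xx$ of $X$ over a complete noetherian local $k$-algebra $R$.

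\noindent
4.\, Let $\xi\in CH^n(X)$ and let $A$ be an artinian $R$-algebra. Then $\xi$ lifts to $H^n(\Xx_{A'},\Kk_n)$ for some covering $A\rightarrow A'$ if and only if its de Rham class stays in $F^n$ over $A$ (Theorem \ref{lifting}).

\noindent
5.\, The sheaf associated to the functor of liftings of $\xi$ is pro-representable. It is a torsor under $J^{n,n}$ over the Hodge locus of $\xi$ (Theorem \ref{lifting}).

\bigskip

The question of pro-representability goes back to Bloch \cite{Bloch}, who proved statement 1 for $n=2$ and $k$ algebraic over $\qq$. Stienstra \cite{Stienstra} studied $CH^2$ of a surface over other fields. In higher weight, sufficient conditions have been found when $k$ is algebraic over $\qq$: by Mackall \cite{Mackall} for $n=3$, and by Yang \cite{Yang} for $i=n$. Statement 1 supplies the converse, and covers all bidegrees and all fields of characteristic zero. Statement 2 resembles Raynaud's theorem that the Artin--Mazur functors in characteristic $p$ become pro-representable after flat sheafification \cite{Raynaud}. Our coverings, however, are in general not flat.

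Statement 4 concerns the deformational part of Grothendieck's variational Hodge conjecture, first studied for these groups by Green and Griffiths \cite{GG}. Over $R=k[[t]]$, Bloch, Esnault and Kerz \cite{BEK} prove a lifting theorem under a Chow--K\"unneth hypothesis, after changing $\xi$ by a homologically trivial class. Morrow \cite{Morrow} does without that hypothesis when $k$ is algebraic over $\qq$. Here $k$ and $R$ are arbitrary, no conjecture is assumed, and $\xi$ itself lifts. In exchange we pass to a covering, and an example in \S 5 shows that this is necessary if $\xi$ itself is to lift.

{\em Caution:} We do not prove the other possible unconditional statement, in which the base is kept and $\xi$ is changed. Nothing is claimed about algebraization.

The method is as follows. The infinitesimal part of $\Kk_n$ is described by differential forms over $\qq$. What prevents $\Phi^{i,n}$ from being a linear functor of $\mm_A$ is the presence of forms coming from $A$ and from $k$. Gabber found a way to kill the differential of a nilpotent element by an injective ring extension (see \cite{MS}). His extensions split as modules, so that pro-representable functors satisfy descent along them. After making all of these extensions, only the linear part of $\Phi^{i,n}$ is left.

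\subnumero{Notations}

Fix a complete noetherian local $k$-algebra $R$ with residue field $k$, and a smooth projective $R$-scheme $\Xx$ with closed fiber $X$. The {\em constant case} is $R=k$. Write $h^{a,b}=\dim_k H^b(X,\Omega^a_{X/k})$.

Let $\Nil_R$ be the category of $R$-algebras $A$ with an ideal $\mm_A$ of nilpotent elements such that $A/\mm_A=k$ as an $R$-algebra. Let $\Art_R$ be the subcategory of those which are finite over $R$. An object of $\Nil_R$ is the filtered union of its finitely generated subalgebras, and these lie in $\Art_R$.

Sheaves on $\Xx_A$ are regarded as sheaves on the Zariski space of $X$. For a complex $K$ we write $K^{<n}$ and $K^{\geq n}$ for the naive truncations, $\Hh^j(K)$ for the cohomology sheaves, $Z^j(K)$ for the cocycles, and
$$
Q^j(K):=K^j/dK^{j-1}.
$$

By Deligne's theorem (\cite{Deligne}, 5.5), the $R$-modules $H^b(\Xx,\Omega^a_{\Xx/R})$ are free of rank $h^{a,b}$, and the Hodge spectral sequence degenerates, compatibly with base change. Put $H^m:=H^m_{DR}(\Xx/R)$. For any $R$-module $M$ it follows that
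\begin{equation}\label{deligne}
H^b(M\otimes_R\Omega^a_{\Xx/R})=M\otimes_R H^b(\Omega^a_{\Xx/R}),\qquad
H^m(M\otimes_R\Omega^{<n}_{\Xx/R})=M\otimes_R H^m/F^n .
\end{equation}

\numero{Coverings of artinian algebras}

Coverings in $\Art_R$ are injective, and are stable under composition and base change. They therefore define a Grothendieck topology on the opposite category. A functor $G$ on $\Art_R$ is a {\em sheaf} if
$$
G(A)\rightarrow G(A')\rightrightarrows G(A'\otimes_AA')
$$
is exact for every covering.

\begin{lemma}\label{descent}
Pro-representable functors are sheaves. If $V$ is a free $R$-module of any rank, then $A\mapsto\mm_A\otimes_RV$ is a sheaf, and a torsor under it over an object of $\Art_R$ has a section.
\end{lemma}
{\em Proof:}
A retraction gives a contracting homotopy of the Amitsur complex
$$
0\rightarrow A\rightarrow A'\rightarrow A'\otimes_AA'\rightarrow\cdots .
$$
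This proves the first statement. The complex maps onto the Amitsur complex of $k\rightarrow k$, which is exact. Hence the subcomplex of maximal ideals is exact, and it stays so after tensoring with $V$. Exactness in degrees $0$ and $1$ gives the other statements.
\eop

A morphism of functors $G_1\rightarrow G_2$ is a {\em local isomorphism} if every element of $G_2(A)$ is in the image after a covering, and two elements of $G_1(A)$ with the same image become equal after a covering. If in addition $G_2$ is a sheaf, then it is the sheaf associated to $G_1$. By the lemma, every morphism from $G_1$ to a pro-representable functor then factors uniquely through $G_2$.

\subnumero{Two examples}

We need two failures of the Poincar\'e lemma. The phenomenon was discovered by Reiffen \cite{Reiffen}; the polynomial below is the one used by Gabber \cite{MS}.

\begin{lemma}\label{examples}
There are finite local $\qq$-algebras $B$ and $B'$ with residue field $\qq$ such that:
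\newline
1.\, $B$ contains an element $g\neq 0$ with $g^2=0$ and $dg=0$;
\newline
2.\, the complex $\Omega^{\bullet}_{B'/\qq}$ has a direct summand $\qq\eta$ concentrated in degree $1$.
\end{lemma}
{\em Proof:}
Let $P=x^2y^2+x^5+y^5$ and $\nn=(x,y)\subset\qq[x,y]$.

Put $B=\qq[x,y]/((P_x,P_y)+\nn^6)$ and let $g$ be the class of $P$. Clearly $g^2=0$ and $dg=0$. Let $\lambda$ be the linear form taking the values $5,-2,-2$ on $x^2y^2,x^5,y^5$, and $0$ on the other monomials. For a monomial $h$, the polynomial $hP_x=2hxy^2+5hx^4$ involves one of these three monomials only if $h=x$, and $\lambda(xP_x)=10-10=0$. The same holds for $P_y$. Thus $\lambda$ descends to $B$. Since $\lambda(P)=1$, we have $g\neq 0$.

Put $I=(P)+\nn^7$ and $B'=\qq[x,y]/I$. Let $\mu$ take the values $7,-3,-3$ on the same three monomials, and $0$ on the others. Then $\mu\circ\partial_x$ takes the values $21,-18,-3$ on $x^3y^2,x^6,xy^5$, and vanishes on the other monomials. These three occur in $hP$ only for $h=x$, and $21-18-3=0$. So $\mu\circ\partial_x$ kills $I$, and by symmetry so does $\mu\circ\partial_y$. Define
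$$
\nu(u\,dx+v\,dy):=\mu(v_x-u_y).
$$
This kills exact forms and forms with coefficients in $I$. It therefore descends to a linear form on $\Omega^1_{B'/\qq}$ which kills $dB'$. Choose $v$ with $v_x=P$ and put $\eta=v\,dy$. Then $d\eta=P\,dx\wedge dy=0$ in $\Omega^2_{B'/\qq}$, and $\nu(\eta)=\mu(P)=1$. Thus $\nu$ is a retraction of complexes onto $\qq\eta$.
\eop

\subnumero{Killing differentials}

Say that $A\in\Nil_R$ is {\em differentially trivial} if $df=0$ in $\Omega^1_{A/\qq}$ for every $f\in\mm_A$. The next proposition is Gabber's construction, carried out over $\qq$ and keeping track of the retraction.

\begin{proposition}\label{gabber}
For any $A\in\Nil_R$ there is a morphism $A\rightarrow A_{\infty}$ in $\Nil_R$ with an $A$-linear retraction, such that $A_{\infty}$ is differentially trivial.
\end{proposition}
{\em Proof:}
Let $f\in\mm_A$ and choose $r\geq 2$ with $f^r=0$. In $C=B^{\otimes(r-1)}$ let $g_1,\ldots,g_{r-1}$ be the copies of $g$, and let $s$ be their sum. Then
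$$
ds=0,\qquad s^r=0,\qquad s^{r-1}=(r-1)!\,g_1\cdots g_{r-1}\neq 0 .
$$
So $t\mapsto s$ embeds $\Lambda=\qq[t]/(t^r)$ in $C$. The ring $\Lambda$ is injective as a module over itself, hence this embedding has a $\Lambda$-linear retraction. Map $\Lambda$ to $A$ by $t\mapsto f$ and put $A\langle f\rangle=A\otimes_{\Lambda}C$. This algebra lies in $\Nil_R$ and has an $A$-linear retraction onto $A$. In it we have $df=ds=0$.

Let $A^+$ be the tensor product over $A$ of all the $A\langle f\rangle$, that is, the colimit of the finite tensor products. The tensor product of the retractions is a retraction $A^+\rightarrow A$, and $df=0$ in $A^+$ for all $f\in\mm_A$. Take for $A_{\infty}$ the union of $A\subset A^+\subset A^{++}\subset\cdots$. The composed retractions onto $A$ are compatible with these inclusions.
\eop

\begin{corollary}\label{test}
Let $G_1\rightarrow G_2$ be a morphism of functors on $\Nil_R$ which commute with filtered colimits. If it is bijective on differentially trivial algebras, then its restriction to $\Art_R$ is a local isomorphism.
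\end{corollary}
{\em Proof:}
For $A\in\Art_R$, the algebra $A_{\infty}$ is the filtered union of its finitely generated $A$-subalgebras. Each of them is a covering of $A$, by restricting the retraction.
\eop

\numero{Milnor $K$-sheaves and differential forms}

Let $A\in\Nil_R$. Denote by $\Kk_{n,A}$ the Milnor $K$-sheaf of $\Xx_A$, and define $\tK_{n,A}$ by the exact sequence
\begin{equation}\label{Kseq}
0\rightarrow\tK_{n,A}\rightarrow\Kk_{n,A}\rightarrow\Kk_{n,k}\rightarrow 0 .
\end{equation}
Put
$$
\Phi^{i,n}(A):=H^i(X,\tK_{n,A}).
$$
In the constant case the sequence splits, and this is the functor of the introduction. We compare it with the two complexes
$$
\tOm_A:=\ker(\Omega^{\bullet}_{\Xx_A/\qq}\rightarrow\Omega^{\bullet}_{X/\qq}),\qquad
\bOm_A:=\ker(\Omega^{\bullet}_{\Xx_A/A}\rightarrow\Omega^{\bullet}_{X/k})=\mm_A\otimes_R\Omega^{\bullet}_{\Xx/R}.
$$
There is a natural surjection $q:\tOm_A\rightarrow\bOm_A$. All these sheaves commute with filtered colimits in $A$. So does their cohomology, since $X$ is noetherian.

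The only input from $K$-theory is the following theorem of Gorchinskiy and Tyurin \cite{GT}. It was obtained independently by Dribus \cite{Dribus}, and by Bloch \cite{Bloch} for $n=2$.

{\em Let $S$ be a local $\qq$-algebra and $I$ a nilpotent ideal such that $S\rightarrow S/I$ has a ring section. The kernel of $K^M_n(S)\rightarrow K^M_n(S/I)$ is generated by symbols $\{1+f,u_2,\ldots,u_n\}$ with $f\in I$. The formula
$$
\{1+f,u_2,\ldots,u_n\}\mapsto\log(1+f)\,\dlog u_2\wedge\cdots\wedge\dlog u_n
$$
defines an isomorphism from this kernel to $Q^{n-1}\big(\ker(\Omega^{\bullet}_{S/\qq}\rightarrow\Omega^{\bullet}_{(S/I)/\qq})\big)$.}

We call this the {\em Bloch map}. The formula does not involve the section, so the map is natural in the pair $(S,I)$. Since $X$ is smooth, the theorem applies to the local rings of $\Xx_A$ for $A\in\Art_R$. Passing to colimits, we get for all $A\in\Nil_R$
\begin{equation}\label{bloch}
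\tK_{n,A}\cong Q^{n-1}(\tOm_A).
\end{equation}

\begin{lemma}\label{filtration}
Put $M^c=\ker(\Omega^c_{A/\qq}\rightarrow\Omega^c_{k/\qq})$. The complex $\tOm_A$ has a decreasing filtration, finite in each degree, with graded pieces
$$
M^c\otimes_R\Omega^{\bullet}_{\Xx/R}[-c],\qquad c\geq 0 .
$$
The projection onto the piece $c=0$ is $q$. If $A$ is differentially trivial, then $q$ is an isomorphism.
\end{lemma}
{\em Proof:}
Filter $\Omega^{\bullet}_{\Xx_A/\qq}$ by the ideals generated by the $\Omega^c_{A/\qq}$. As $\Xx_A$ is smooth over $A$, the graded pieces are $\Omega^c_{A/\qq}\otimes_R\Omega^{\bullet}_{\Xx/R}[-c]$. Do the same with $k$ in place of $A$. Restriction to $X$ is surjective on each step of the filtration, and the $\Omega^a_{\Xx/R}$ are flat over $R$. Taking kernels gives the first two statements.

The ideal $M^{\bullet}$ is generated by $\mm_A$ and $d\mm_A$. Suppose $d\mm_A=0$. For $f\in\mm_A$ and $a\in A$ we get $f\,da=d(fa)-a\,df=0$. Hence $M^c=0$ for $c\geq 1$.
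\eop

Note that the last computation applies to $a\in k$. This is why the transcendence degree of $k$ plays no role in what follows.

\subnumero{A vanishing statement}

\begin{lemma}\label{BO}
Let $A\in\Art_R$, and let $K$ be $\tOm_A$ or $\bOm_A$. Then $H^b(X,\Hh^j(K))=0$ for $b>j$.
\end{lemma}
{\em Proof:}
Suppose first that $\Xx_A=X\times_k\Spec A$. The definition of $K$ then gives a complex $K_U$ on every smooth $k$-variety $U$. Its terms are quasi-coherent and compatible with \'etale pullback, so its hypercohomology with supports satisfies \'etale excision. The direct image of $K_{U\times{\bf A}^1}$ on $U$ is $K_U\otimes_{\qq}\Omega^{\bullet}_{\qq[t]/\qq}$, so this hypercohomology is homotopy invariant.

The Bloch--Ogus--Gabber theorem (\cite{CHK}, \S 5) applies to a cohomology theory with these two properties over an infinite field. It says that $\Hh^j(K)$ has a flasque resolution whose $b$-th term is the sum of the groups $H^{j+b}_x(K)$, placed at the points $x$ of codimension $b$. For the complex $\Omega^{\bullet}_{X/k}$, purity gives $H^m_x=0$ for $m<2b$ \cite{BO}. By Lemma \ref{filtration}, the same vanishing holds for $K$. So the terms with $b>j$ are zero.

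In general $\Xx_A$ is a trivial deformation over each affine open $U\subset X$. Two trivializations differ by $\exp(\theta)$, where $\theta$ is an $A$-linear derivation with values in $\mm_A\otimes\Oo_U$. The map $\exp(t\theta)$ is polynomial in $t$, and gives a homotopy from the identity to $\exp(\theta)$. By homotopy invariance, $\exp(\theta)$ acts trivially on $\Hh^j(K_U)$. Thus $\Hh^j(K)$ is isomorphic to the corresponding sheaf for the trivial deformation.
\eop

\begin{corollary}\label{hyper}
For these complexes and $i\geq n-2$, the natural map
$$
H^{i+n-1}(X,K^{<n})\rightarrow H^i(X,Q^{n-1}(K))
$$
is an isomorphism.
\end{corollary}
{\em Proof:}
The kernel of the surjection $K^{<n}\rightarrow Q^{n-1}(K)[1-n]$ has cohomology sheaves $\Hh^j(K)$ for $j\leq n-2$, and no others. By the lemma its hypercohomology vanishes in degrees greater than $2n-4$. We have $i+n-1\geq 2n-3$.
\eop

\numero{The Abel--Jacobi map}

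Put $J^{i,n}(A):=H^i(X,Q^{n-1}(\bOm_A))$. By (\ref{bloch}), the projection $q$ induces a morphism
$$
\alpha^{i,n}:\Phi^{i,n}\rightarrow J^{i,n}.
$$
If $i\geq n-2$, then Corollary \ref{hyper} and (\ref{deligne}) give
\begin{equation}\label{jac}
J^{i,n}(A)=\mm_A\otimes_RH^{i+n-1}/F^n .
\end{equation}
In the constant case, for any $i$, we have
\begin{equation}\label{V}
J^{i,n}(A)=\mm_A\otimes_kV^{i,n},\qquad V^{i,n}:=H^i\big(X,\Omega^{n-1}_{X/k}/d\Omega^{n-2}_{X/k}\big).
\end{equation}

\begin{theorem}\label{AJ}
The morphism $\alpha^{i,n}$ is a local isomorphism. If $i\geq n-2$ or $R=k$, then $J^{i,n}$ is the sheaf associated to $\Phi^{i,n}$, and every morphism from $\Phi^{i,n}$ to a pro-representable functor factors uniquely through $\alpha^{i,n}$.
\end{theorem}
{\em Proof:}
By Lemma \ref{filtration}, $\alpha^{i,n}$ is bijective on differentially trivial algebras. Apply Corollary \ref{test}. In the two cases indicated, $J^{i,n}$ is a sheaf by (\ref{jac}), (\ref{V}) and Lemma \ref{descent}.
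\eop

Local surjectivity may seem to conflict with Griffiths transversality. But transversality constrains the image only over special algebras, such as the following.

\begin{lemma}\label{transversal}
Suppose $R=k$, $i\geq n-2$ and $A=k[x_1,\ldots,x_s]/(x_1,\ldots,x_s)^r$. Then the image of $\alpha^{i,n}(A)$ lies in $\mm_A\otimes F^{n-1}/F^n$.
\end{lemma}
{\em Proof:}
Write $A=k\otimes_{\qq}A_0$, with $A_0$ defined by the same equations. Then $\tOm_A$ is the tensor product over $\qq$ of $\Omega^{\bullet}_{X/\qq}$ with $\ker(\Omega^{\bullet}_{A_0/\qq}\rightarrow\qq)$. The Euler vector field shows that the second factor is contractible. Hence $\tOm_A$ has a contracting homotopy $h$, and $hd$ is a section of $\tOm_A^{n-1}\rightarrow Q^{n-1}(\tOm_A)$. So the image of $\alpha^{i,n}(A)$ is contained in the image of $H^i(X,\bOm_A^{n-1})$, which is $\mm_A\otimes F^{n-1}/F^n$.
\eop

\begin{corollary}\label{obstructed}
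Suppose $R=k$ and $F^{n-1}H^{2n-1}\neq H^{2n-1}$. Then the formal Chow group $\Phi^{n,n}$ is obstructed: it does not take all surjections to surjections.
\end{corollary}
{\em Proof:}
Every object of $\Art_k$ is a quotient of an algebra as in the lemma. If $\Phi^{n,n}$ preserved surjections, the image of $\alpha^{n,n}(A)$ would lie in $\mm_A\otimes F^{n-1}/F^n$ for all $A$. Since coverings are injective, this contradicts Theorem \ref{AJ}.
\eop

For example, $CH^2$ of a smooth quintic threefold is obstructed.

\numero{The criterion for pro-representability}

The necessity of $(\ast)$ comes from the following step, which lowers the weight.

\begin{lemma}\label{lower}
Suppose $R=k$ and $n\geq 2$. If $\alpha^{i,n}$ is injective on $\Art_k$, then $\Phi^{i,n-1}=0$ on $\Art_k$.
\end{lemma}
{\em Proof:}
Let $A\in\Art_k$ and put $A'=A\otimes_{\qq}B'$, with $B'$ and $\eta$ as in Lemma \ref{examples}. We have
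$$
\Omega^{\bullet}_{X_{A'}/\qq}=\Omega^{\bullet}_{X_A/\qq}\otimes_{\qq}\Omega^{\bullet}_{B'/\qq}.
$$
In the constant case $\tOm_A$ is a direct summand of the first factor. Therefore $\tOm_A\wedge\eta\cong\tOm_A[-1]$ is a direct summand of the complex $\tOm_{A'}$. It is killed by $q$, because $\eta$ is a one-form coming from $A'$. Apply $Q^{n-1}$ and then $H^i$. By (\ref{bloch}) we obtain an injection of $\Phi^{i,n-1}(A)$ into the kernel of $\alpha^{i,n}(A')$.
\eop

\begin{theorem}\label{criterion}
For any $i\geq 0$ and $n\geq 1$, the following are equivalent:
\newline
1.\, $\Phi^{i,n}$ is pro-representable on $\Art_R$;
\newline
2.\, $\Phi^{i,n}$ is a sheaf;
\newline
3.\, $h^{a,b}=0$ whenever $0\leq a\leq n-2$ and $i\leq b\leq i+n-1-a$.
\newline
When they hold, $\Phi^{i,n}(A)\cong\mm_A\otimes_RH^i(\Xx,\Omega^{n-1}_{\Xx/R})$, naturally in $A$.
\end{theorem}
{\em Proof:}
If $i>\dim X$, the functor is zero and all the statements hold. Suppose $i\leq\dim X$. The $i$-th power of an ample class shows that $h^{i,i}\neq 0$.

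The implication $1\Rightarrow 2$ is Lemma \ref{descent}.

Assume 2. Restrict to the algebras whose structure map factors through $R\rightarrow k$; this reduces us to the constant case. By Theorem \ref{AJ}, $\alpha^{i,n}$ is an isomorphism. Applying Lemma \ref{lower} repeatedly, we get $\Phi^{i,m}=0$ for $1\leq m\leq n-1$. The associated sheaves vanish too, so Theorem \ref{AJ} gives
$$
V^{i,m}=0\qquad\mbox{for}\quad 1\leq m\leq n-1 .
$$
By (\ref{jac}) we have $V^{i,i+1}=H^{2i}/F^{i+1}$, which is nonzero. Hence $i\geq n-1$, and (\ref{jac}) applies to every $m\leq n$. Thus $H^{i+m-1}/F^m=0$ for $1\leq m\leq n-1$. This says that
$$
h^{a,b}=0\qquad\mbox{for}\quad b\geq i,\quad a+b\leq i+n-2 .
$$
Moreover $\alpha^{i,n}$ is surjective on $k[x]/(x^2)$. By Lemma \ref{transversal} this forces $H^{i+n-1}=F^{n-1}H^{i+n-1}$, that is,
$$
h^{a,b}=0\qquad\mbox{for}\quad a\leq n-2,\quad a+b=i+n-1 .
$$
These two sets of equations together are condition 3.

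Assume 3. Since $h^{i,i}\neq 0$, we again have $i\geq n-1$. By Corollary \ref{hyper}, $\alpha^{i,n}(A)$ is the map induced on $H^{i+n-1}$ by the surjection $\tOm_A^{<n}\rightarrow\bOm_A^{<n}$. Let $N$ be the kernel of this surjection. By Lemma \ref{filtration}, $N$ has a finite filtration with graded pieces
$$
M^c\otimes_R\Omega^a_{\Xx/R}[-a-c],\qquad c\geq 1,\quad a+c\leq n-1 .
$$
By (\ref{deligne}), the cohomology of such a piece in degrees $i+n-1$ and $i+n$ is $M^c\otimes_RH^b(\Omega^a_{\Xx/R})$, with $b=i+n-1-a-c$ and $b=i+n-a-c$ respectively. In both cases $a\leq n-2$ and $i\leq b\leq i+n-1-a$, so the group is zero. Therefore $H^{i+n-1}(N)=H^{i+n}(N)=0$, and $\alpha^{i,n}$ is an isomorphism.

Finally, condition 3 gives $H^{i+n-1}/F^n=H^i(\Xx,\Omega^{n-1}_{\Xx/R})$. This module is free of finite rank, so $J^{i,n}$ is pro-represented by a power series ring over $R$. This proves 1 and the last assertion.
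\eop

{\em Remark:} For $n=2$ the condition reads $H^i(X,\Oo)=H^{i+1}(X,\Oo)=0$, which is Bloch's. Up to now projectivity has been used only to get $h^{i,i}\neq 0$, and hence to reduce to $i\geq n-2$. In that range, which includes the Chow groups, the theorem holds for $\Xx$ smooth and proper.

\numero{Deformation of cycles}

The map $\dlog:\Kk_{n,k}[-n]\rightarrow\Omega^{\geq n}_{X/k}$ defines
$$
\cl:H^j(X,\Kk_n)\rightarrow F^nH^{j+n}_{DR}(X/k).
$$
For $j=n$ this is the cycle class, up to sign. We compare it with the boundary map
$$
\partial_A:H^j(X,\Kk_n)\rightarrow\Phi^{j+1,n}(A)
$$
of (\ref{Kseq}). Comparisons of this kind go back to Bloch's work on semiregularity \cite{BlochSemi}. The case $R=k[[t]]$ is treated in \cite{BEK}.

We first recall horizontal transport over an artinian base. Embed $\Xx$ in $\pp^N_R$. Given $A\in\Art_R$ with $\mm_A^{r+1}=0$, let $D$ be the $r$-th infinitesimal neighborhood of $X$ in $\pp^N_k$. The projection $\Xx_A\rightarrow\pp^N_k$ factors through a morphism $u:\Xx_A\rightarrow D$ which is the identity on $X$. Locally $D$ is the product of $X$ with the spectrum of a truncated polynomial ring. So the complex
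$$
I:=\ker(\Omega^{\bullet}_{D/k}\rightarrow\Omega^{\bullet}_{X/k})
$$
is acyclic, as in Lemma \ref{transversal}. We obtain
$$
\sigma_A:H^m_{DR}(X/k)\cong H^m(D,\Omega^{\bullet}_{D/k})\stackrel{u^{\ast}}{\longrightarrow}H^m_{DR}(\Xx_A/A)=A\otimes_RH^m .
$$
This is the usual crystalline trivialization, and it is functorial in $A$. When $R$ is a power series ring it gives the horizontal sections of the Gauss--Manin connection.

\subnumero{The obstruction}

\begin{proposition}\label{obstruction}
Let $j\geq n-1$ and $\xi\in H^j(X,\Kk_n)$. Then
$$
\alpha^{j+1,n}(\partial_A\xi)=\pm\,\sigma_A(\cl\xi)\bmod F^n
$$
in $\mm_A\otimes_RH^{j+n}/F^n\subset A\otimes_RH^{j+n}/F^n$.
\end{proposition}
{\em Proof:}
Consider the analogue of (\ref{Kseq}) for the thickening $X\subset D$. Denote its first term by $\tK_{n,D}$ and its boundary map by $\partial_D$. The Bloch map, followed by projection to forms over $k$, gives
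$$
\beta:\tK_{n,D}\rightarrow Q^{n-1}(I),\qquad d\circ\beta=\dlog .
$$
Since $I$ is acyclic, there are isomorphisms
$$
H^{j+n}(I^{<n})\cong H^{j+1}(Q^{n-1}(I))\stackrel{d}{\cong}H^{j+1}(Z^n(I))\cong H^{j+n+1}(I^{\geq n}).
$$
Their composition is, up to sign, the boundary map of $0\rightarrow I^{\geq n}\rightarrow I\rightarrow I^{<n}\rightarrow 0$. Let $e\in H^{j+n}(I^{<n})$ correspond to $\beta(\partial_D\xi)$. The morphism $u$ sends $\partial_D\xi$ to $\partial_A\xi$, and it sends $I$ to $\bOm_A$. By naturality of the Bloch map,
$$
\alpha^{j+1,n}(\partial_A\xi)=u^{\ast}e .
$$

The map $\dlog$ sends the sequence of $K$-sheaves for $D$, placed in degree $n$, to the sequence
$$
0\rightarrow I^{\geq n}\rightarrow\Omega^{\geq n}_{D/k}\rightarrow\Omega^{\geq n}_{X/k}\rightarrow 0 .
$$
As $d\circ\beta=\dlog$, the image of $e$ in $H^{j+n+1}(I^{\geq n})$ is, up to sign, the boundary of $\dlog\xi$ for this sequence.

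Now compute with Godement resolutions. Lift a cocycle representing $\dlog\xi$ to a cochain $c$ of $\Omega^{\geq n}_{D/k}$. Its coboundary is a cocycle of $I^{\geq n}$, hence is also the coboundary of a cochain $e'$ of $I$. By the previous paragraph, $e'$ modulo $I^{\geq n}$ represents $\pm e$. On the other hand $c-e'$ is a cocycle of $\Omega^{\bullet}_{D/k}$ lifting $\cl\xi$. So $\sigma_A(\cl\xi)$ is the class of $u^{\ast}(c-e')$, and modulo $F^n$ this is $\pm u^{\ast}e$.
\eop

The next fact is well known.

\begin{lemma}\label{weights}
The map $\cl$ is zero on $H^{n-1}(X,\Kk_n)$.
\end{lemma}
{\em Proof:}
Descend $X$ and the class to a finitely generated field, and embed that field in $\cc$. We may thus suppose $k=\cc$. Let $\pi:X^{\rm an}\rightarrow X$ be the natural map, so that $\Omega^{\bullet}_{X/\cc}\simeq R\pi_{\ast}\cc$. The map $\cl$ factors through $H^{2n-1}(X,\tau_{\leq n}R\pi_{\ast}\cc)$. By the Bloch--Ogus vanishing of Lemma \ref{BO}, this group equals $H^{n-1}(X,R^n\pi_{\ast}\cc)$. The logarithmic form of a symbol defines a section of $R^n\pi_{\ast}\qq(n)$. So the image of $\cl$ lies in $H^{2n-1}(X^{\rm an},\qq(n))\cap F^n$. This is zero, because $F^n\cap\overline{F^n}=0$ in weight $2n-1$.
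\eop

\subnumero{The functor of liftings}

Fix $\xi\in CH^n(X)$ and put
$$
\Def_{\xi}(A):=\{\xi'\in H^n(\Xx_A,\Kk_n)\;:\;\xi'|_X=\xi\}.
$$
As $A$ runs through the artinian quotients of $R$, the classes $\sigma_A(\cl\xi)$ define an element of $H^{2n}$. The coordinates of its image in the free module $H^{2n}/F^n$ generate an ideal $\ax\subset\mm_R$. The {\em Hodge locus} of $\xi$ is the formal spectrum of $R/\ax$. By construction $\ax A=0$ if and only if $\sigma_A(\cl\xi)\in F^n$.

\begin{theorem}\label{lifting}
For $A\in\Art_R$, the following are equivalent:
\newline
1.\, $\sigma_A(\cl\xi)\in F^nH^{2n}_{DR}(\Xx_A/A)$;
\newline
2.\, $\Def_{\xi}(A')$ is nonempty for some covering $A\rightarrow A'$;
\newline
3.\, $\Def_{\xi}(A')$ is nonempty for some injection $A\rightarrow A'$ in $\Art_R$.
\newline
The sheaf associated to $\Def_{\xi}$ is a torsor under $J^{n,n}$ over the Hodge locus. It is pro-represented by $(R/\ax)[[t_1,\ldots,t_g]]$, where $2g=\dim_kH^{2n-1}_{DR}(X/k)$.
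\end{theorem}
{\em Proof:}
The set $\Def_{\xi}(A')$ is nonempty exactly when $\partial_{A'}\xi=0$. Assume 1. Then $\alpha^{n+1,n}(\partial_A\xi)=0$ by Proposition \ref{obstruction}. By Theorem \ref{AJ}, $\partial_A\xi$ vanishes after a covering, which gives 2. Clearly 2 implies 3. Assume 3. Then Proposition \ref{obstruction} gives $\ax A'=0$, hence $\ax A=0$, which is 1.

By (\ref{Kseq}), the set $\Def_{\xi}(A)$ is either empty or principal homogeneous under
$$
T(A):=\Phi^{n,n}(A)/\partial_AH^{n-1}(X,\Kk_n).
$$
Proposition \ref{obstruction} and Lemma \ref{weights} show that $\alpha^{n,n}$ factors through $T$. As $\Phi^{n,n}\rightarrow T$ is surjective, $T\rightarrow J^{n,n}$ is again a local isomorphism.

Let $G$ be the sheaf associated to $\Def_{\xi}$. By the first part, $G(A)$ is empty if $\ax A\neq 0$, and $G$ is locally nonempty on $\Art_{R/\ax}$. Sheafification commutes with finite products, so $G$ is a torsor under $J^{n,n}$ on $\Art_{R/\ax}$. By Lemma \ref{descent} it has a section over each $R/(\ax+\mm_R^r)$. The functor $J^{n,n}$ preserves surjections, so these sections can be corrected successively to be compatible. They trivialize the torsor. Finally, $H^{2n-1}/F^n$ is free of rank $g$ by Hodge symmetry.
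\eop

\subnumero{An example}

The covering in Theorem \ref{lifting} cannot be omitted. The reason is the obstruction coming from the transcendence of $k$, familiar from \cite{GG} and \cite{BEK}.

Let $E$ be an elliptic curve over $\qq$, let $k=\qq(E)$, and let $p\in E(k)$ be the generic point. Let $E_{\epsilon}$ be a nontrivial deformation of $E$ over $\qq[\epsilon]/(\epsilon^2)$. Put $S=E\times E$ and $S_{\epsilon}=E\times E_{\epsilon}$, and let $\Delta\subset S$ be the diagonal. Take
$$
R=k[\epsilon]/(\epsilon^2),\qquad\Xx=S_{\epsilon}\times_{\qq}E_k,\qquad\xi=\Delta\times([p]-[0])\in CH^2(X).
$$
We have $\cl\xi=0$, so $\xi$ lifts over a covering of $R$.

Suppose it lifted over $R$. Applying $\dlog$ over $\qq$ would give a class in $H^2(\Xx,\Omega^2_{\Xx/\qq})$ restricting to $c_1(\Delta)\otimes c$, where
$$
c=c_1([p]-[0])\in H^1(E_k,\Omega^1_{E_k/\qq}).
$$
The class $c$ is nonzero, since its component in $H^1(E,\Oo)\otimes\Omega^1_{k/\qq}$ is the corresponding K\"unneth component of the diagonal of $E$. By the K\"unneth formula over $\qq$, the class $c_1(\Delta)$ would then lift to $H^1(S_{\epsilon},\Omega^1_{S_{\epsilon}/\qq})$. But its contraction with the Kodaira--Spencer class of $S_{\epsilon}$ generates $H^2(S,\Oo)$. This is a contradiction.

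\subnumero{Questions}

{\bf 1.}\, {\em Does Theorem \ref{lifting} hold for $K_0$ in place of $H^n(\Kk_n)$?} One would have to control the whole cotangent complex of $A$, and not only $\Omega^1_{A/\qq}$.

{\bf 2.}\, {\em Is the sheaf associated to $\Phi^{n,n}$ pro-representable in characteristic $p$?} There differentials are killed simply by adjoining $p$-th roots, but (\ref{bloch}) is no longer available.

\end{document}
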